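\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathsf{V}}
\newcommand{\BH}{\mathsf{BH}}
\newcommand{\BL}{\mathsf{BL}}
\newcommand{\WH}{\mathsf{WH}}
\newcommand{\MV}{\mathsf{MV}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\free}{\mathcal{F}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sse}{\subseteq}
\newcommand{\tr}{\mathbin{\triangleright}}
\newcommand{\luk}{\L ukasiewicz}
\newcommand{\PS}{\mathrm{PSPACE}}
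\DeclareMathOperator{\den}{den}

\begin{document}
\title{A polyhedral duality for basic hoops and BL-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finitely presented basic hoops and BL-algebras are dual to \emph{towers} of rational polyhedra, that is, polyhedra carrying a piecewise constant family of lower towers. Ugolini's duality for Wajsberg hoops and the Marra--Spada duality for MV-algebras are the case in which this family is trivial. We deduce that both varieties are coherent, and we give intrinsic descriptions of their finitely generated projective and exact members. On the logical side, we determine the type of every unification problem in H\'ajek's Basic Logic, in \luk\ logic, and in their positive fragments: the type is unitary or finitary if certain polyhedra attached to the problem are contractible, and nullary otherwise. It follows that the existence of a most general unifier is undecidable in these logics. In contrast, admissibility of rules in Basic Logic, in basic hoops, and in Wajsberg hoops is $\PS$-complete.
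\end{abstract}
\maketitle

\section{Introduction}
H\'ajek's Basic Logic \cite{Ha} is the logic of continuous t-norms and their residua. Its equivalent algebraic semantics is the variety $\BL$ of BL-algebras, and that of its positive fragment is the variety $\BH$ of basic hoops \cite{AFM}. These contain, respectively, the variety $\MV$ of MV-algebras and the variety $\WH$ of Wajsberg hoops, which play the same roles for \luk\ logic. The smaller varieties also supply the building blocks of the larger ones, since by a theorem of Aglian\`o and Montagna \cite{AM} every totally ordered basic hoop is an ordinal sum of Wajsberg hoops.

Much of what is known about \luk\ logic comes from piecewise linear geometry. Marra and Spada \cite{MS} present finitely presented MV-algebras as the duals of rational polyhedra with $\Z$-maps, and use the boundary of the square to show that the unification type is nullary. Projective and exact MV-algebras have been described by Cabrer and Mundici \cite{CM,Ca14,Ca15}. Je\v r\'abek \cite{Je10,Je13} found a geometric criterion for the admissibility of rules and proved that this problem is $\PS$-complete. Ugolini \cite{Ug} then showed that finitely presented Wajsberg hoops are dual to \emph{pointed} rational polyhedra, those containing the vertex $\uno=(1,\dots,1)$ of the cube. She derived that $\WH$ has nullary unification type, unitary exact type, and decidable admissibility, and she closed by proposing a geometric study of finitely presented basic hoops and BL-algebras.

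For these larger varieties, the closest earlier results concern free algebras and finite algebras. Montagna \cite{Mo00} described the free BL-algebra on one generator, and Aguzzoli and Bova \cite{AB} gave a recursive functional description for any finite number of generators; see also \cite{BCL} for some subvarieties. Finite BL-algebras are dual to finite weighted forests \cite{ABM}. We are not aware of an earlier geometric duality for all finitely presented BL-algebras or basic hoops, nor of a decision procedure for their admissible rules.

In this paper we extend Ugolini's duality from $\WH$ to the whole of $\BH$, and at the same time the Marra--Spada duality from $\MV$ to $\BL$ (Theorem \ref{thm:duality}). The dual objects, which we call \emph{towers}, are defined without reference to terms. A tower consists of a rational polyhedron and, over its points, pointed towers of smaller height, which vary in a piecewise constant way. A morphism consists of a $\Z$-map and of morphisms between the fibres. The base point $\uno$ has a special role: the fibre of a pointed tower over $\uno$ is declared to be the tower itself. This convention accounts for the homomorphisms that move elements from one summand of an ordinal sum to another.

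The duality reduces several questions about $\BH$ and $\BL$ to questions about the finitely many polyhedra occurring in a tower, its \emph{floors}. We show that both varieties are coherent (Corollary \ref{cor:coherent}), and that projectivity and exactness can be tested one floor at a time (Theorems \ref{thm:projective} and \ref{thm:exact}).

Our result on unification is, to our knowledge, new already for $\MV$ and $\WH$. The nullarity theorems of \cite{MS,Ug}, and the version with boundedly many variables due to Abbadini and Spada \cite{AS}, all rest on one problem, whose polyhedron is a circle. Using loop spaces, we determine the type of \emph{every} problem in each of the four varieties (Theorem \ref{thm:unif}). Any failure of contractibility in the part of the tower that unifiers can reach makes the problem nullary. In particular, the infinitary type never occurs, and it is undecidable whether a problem has a most general unifier. Finally, we show that the exact type is unitary for $\BH$ and finitary for $\BL$, and that admissibility is $\PS$-complete for $\BL$, $\BH$ and $\WH$ (Theorems \ref{thm:adm} and \ref{thm:pspace}). For $\WH$ this sharpens the decidability result of \cite{Ug}.

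\section{Preliminaries}\label{sec:prel}
We refer to \cite{BF,AFM} for hoops and to \cite{Mu} for rational polyhedra.

A \emph{hoop} is a commutative monoid $(A,\cdot,1)$ with an operation $\to$ satisfying
\[
x\to x=1,\qquad x\cdot(x\to y)=y\cdot(y\to x),\qquad (x\cdot y)\to z=x\to(y\to z).
\]
It is ordered by setting $x\le y$ when $x\to y=1$. \emph{Basic hoops} are the subdirect products of totally ordered hoops; they are lattices, with $\land$ and $\lor$ given by terms. \emph{Wajsberg hoops} are the hoops satisfying $(x\to y)\to y=(y\to x)\to x$, and they are basic. Adding a constant $0$ for a least element, one obtains \emph{BL-algebras} and \emph{MV-algebras} respectively, and $\neg x$ stands for $x\to0$. A \emph{hoop term} is a term without $0$. In each of these varieties $\V$ a congruence is determined by the class of $1$, and a finite set of identities is equivalent to a single identity $t\approx1$. Hence the finitely presented algebras are the quotients $\free_\V(I)/t$ of the free algebra on finitely many variables $x_i$, $i\in I$, by one relation $t\approx 1$.

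The standard MV-algebra is $[0,1]$ with $x\cdot y=\max(0,x+y-1)$ and $x\to y=\min(1,1-x+y)$. We write $\hat t\colon[0,1]^I\to[0,1]$ for the function it associates to a term $t$. Let $\HH$ be the ordinal sum of countably many copies of $[0,1]$. Its universe is $H=(\N\times[0,1))\cup\{1\}$, where $\N=\{0,1,\dots\}$, and the \emph{level} of an element is given by $\lambda(k,a)=k$ and $\lambda(1)=\infty$. The elements of one finite level form, together with $1$, a copy of the hoop $[0,1]$, and
\[
u\cdot v=u,\qquad u\to v=1,\qquad v\to u=u\qquad\text{whenever }\lambda(u)<\lambda(v).
\]
We identify $(0,a)$ with $a$, so that $\HH$ is also a BL-algebra. By \cite{AFM}, $\BH$ and $\BL$ are generated as quasivarieties by their finite members, and the finite subdirectly irreducible ones are ordinal sums of finite Wajsberg chains. These embed in $\HH$. Therefore a quasiequation holds in $\BH$, or in $\BL$, if and only if it holds in $\HH$.

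Every strictly increasing map $\N\to\N$ induces an embedding of hoops $\HH\to\HH$, which preserves $0$ if the map fixes $0$. We call $s$ the embedding induced by $k\mapsto k+1$. We also use the homomorphism $\pi\colon\HH\to[0,1]$ that fixes the elements of level $0$ and sends all others to $1$.

By a \emph{polytope} we mean the convex hull of finitely many rational points of a cube $[0,1]^I$, with $I$ finite, and by a \emph{polyhedron} a finite union of polytopes in one cube. For $I=\emptyset$ the cube is the single point $\uno$. A \emph{$\Z$-map} is a map between polyhedra whose domain is a finite union of polytopes, on each of which the map is affine with integer coefficients. As in \cite{Ug}, a polyhedron is \emph{pointed} if it contains $\uno$, and a $\Z$-map is \emph{pointed} if it sends $\uno$ to $\uno$. The first half of the next lemma is \cite[Corollary 2.10 and Proposition 3.2]{Mu}. The second half follows from it, because $\hat t$ is given by a hoop term whenever $\hat t(\uno)=1$ \cite[Theorem 3.1]{AP}.

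\begin{lemma}\label{lem:mcn}
Let $P\sse[0,1]^I$ be a polyhedron. Then $P=\hat t^{-1}(1)$ for some term $t$, and every $\Z$-map $P\to[0,1]$ is the restriction of $\hat u$ for some term $u$. For pointed polyhedra and pointed maps, $t$ and $u$ can be taken to be hoop terms.
\end{lemma}

A subset of a cube is \emph{constructible} if it is a finite Boolean combination of polyhedra. By Fourier--Motzkin elimination, images and preimages of constructible sets under $\Z$-maps are constructible. A family $(a_p)_{p\in S}$ of arbitrary objects is \emph{constructible} if it takes finitely many values, each on a constructible set. We shall often choose, for each $p$, an object related to the values at $p$ of some constructible families. It is always understood that the choice depends only on those values, so that the new family is again constructible.

\section{Towers and their functions}
In this section we define the geometric objects and attach an algebra of functions to each of them. Two cases run in parallel: the \emph{pointed} case, where $\V=\BH$ and terms are hoop terms, and the \emph{unpointed} case, where $\V=\BL$.

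\begin{definition}
A \emph{pointed tower} $X$ of height at most $h\in\N$ consists of a pointed polyhedron $\hat X$, its \emph{base}, and a constructible family $(X_p)_{p\in X^\circ}$ of pointed towers of height less than $h$, its \emph{fibres}, indexed by $X^\circ=\hat X\setminus\{\uno\}$. We put $X_\uno=X$.

An \emph{unpointed tower} $X$ consists of a polyhedron $\hat X$, possibly empty, and a constructible family $(X_p)_{p\in X^\circ}$ of pointed towers, indexed by $X^\circ=\hat X$.
\end{definition}

The pointed towers of height $0$ are those with base $\{\uno\}$. We call them \emph{trivial}, and write $T$ for the one with base $[0,1]^\emptyset$. A tower is \emph{flat} if $X_p$ is trivial for all $p\in X^\circ$. The \emph{floors} of $X$ are its base and the floors of the $X_p$ for $p\in X^\circ$; there are finitely many of them.

\begin{definition}
Let $X$ and $Y$ be both pointed or both unpointed. A \emph{morphism} $\phi\colon X\to Y$ consists of a $\Z$-map $\hat\phi\colon\hat X\to\hat Y$, pointed in the pointed case, and a constructible family of morphisms of pointed towers
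\[
\phi_p\colon X_p\to Y_{\hat\phi(p)}\qquad(p\in X^\circ),
\]
its \emph{components}. In the pointed case we put $\phi_\uno=\phi$. The composite of $\phi$ with $\psi\colon Y\to Z$ has base $\hat\psi\hat\phi$ and components $(\psi\phi)_p=\psi_{\hat\phi(p)}\phi_p$.
\end{definition}

This is a recursion on the height of the domain $X$. Unless we say otherwise, ``by induction'' will mean by induction on this height in the pointed case, followed by one more application of the inductive step for the unpointed case. For instance, the formula for $(\psi\phi)_p$ also holds for $p=\uno$ in the pointed case, so composition is associative by induction. We thus have categories $\mathsf{T}^+$ of pointed towers and $\mathsf{T}$ of unpointed towers. In $\mathsf T^+$ the tower $T$ is both initial and terminal.

The points of a tower are its \emph{paths}. The set $|X|$ of paths consists of the words $pw$ with $p\in X^\circ$ and $w\in|X_p|$, together with the empty word $\varepsilon$ if $X$ is pointed. A morphism $\phi\colon X\to Y$ acts on paths by $\phi(\varepsilon)=\varepsilon$ and
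\[
\phi(pw)=\begin{cases}\hat\phi(p)\,\phi_p(w)&\text{if }\hat\phi(p)\in Y^\circ,\\ \phi_p(w)&\text{otherwise.}\end{cases}
\]
By induction this action respects composition.

For $p\in[0,1]^I$ let $I(p)=\{i\in I:p_i=1\}$. By recursion on the size of $I$, let $C_I$ be the pointed tower with base $[0,1]^I$ and fibre $C_{I(p)}$ over $p$. Note that this agrees with our convention at $p=\uno$, and that $C_\emptyset=T$. The \emph{cubical tower} $K_I$ is $C_I$ in the pointed case. In the unpointed case it is the unpointed tower with base $[0,1]^I$ and fibre $C_{I(p)}$ over every $p$. When $I$ is a singleton we write $C_1$ and $K_1$.

\begin{definition}
$\B(X)$ is the set of morphisms from $X$ to $K_1$.
\end{definition}

The fibre of $K_1$ is $C_1$ over $1$, and $T$ elsewhere. Hence an element $a\in\B(X)$ amounts to a $\Z$-map $\hat a\colon\hat X\to[0,1]$, pointed if $X$ is, and a constructible family of elements $a_p\in\B(X_p)$, indexed by the $p\in X^\circ$ with $\hat a(p)=1$. We regard $a$ as a function $|X|\to H$ by setting
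\begin{equation}\label{eq:value}
a(\varepsilon)=1,\qquad
a(pw)=\begin{cases}\hat a(p)&\text{if }\hat a(p)<1,\\ s(a_p(w))&\text{if }\hat a(p)=1.\end{cases}
\end{equation}
For elements of $\B(X)$, the notation $a(w)$ will always have this meaning. Notice that $\pi(a(pw))=\hat a(p)$, and that by induction the function determines the morphism.

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item $\B(X)$ is a subalgebra of $\HH^{|X|}$ in the signature of $\V$, and $a\mapsto\hat a$ is a homomorphism.
\item For every $\phi\colon X\to Y$ and $w\in|X|$ there is a $\V$-embedding $e\colon\HH\to\HH$ such that $(b\phi)(w)=e(b(\phi(w)))$ for all $b\in\B(Y)$.
\end{enumerate}
In particular $\B(\phi)\colon b\mapsto b\phi$ is a homomorphism, and $\B$ is a contravariant functor with values in $\V$.
\end{lemma}
\begin{proof}
(1) The constants lie in $\B(X)$. Let $a,b\in\B(X)$ and $*\in\{\cdot,\to\}$. Since $\pi$ is a homomorphism, the pointwise function $a*b$ has value $(\hat a*\hat b)(p)$ at $pw$ whenever this number is less than $1$. Suppose instead that it is $1$. Then either $\hat a(p)=\hat b(p)=1$, or $*$ is $\to$, $\hat a(p)<1$ and $a(pw)\le b(pw)$. So $a*b$ has the form \eqref{eq:value}, with base $\hat a*\hat b$ and components
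\begin{equation}\label{eq:comp}
(a\cdot b)_p=a_p\cdot b_p,\qquad
(a\to b)_p=\begin{cases}a_p\to b_p&\text{if }\hat a(p)=1,\\1&\text{otherwise.}\end{cases}
\end{equation}
These form constructible families, and they lie in $\B(X_p)$ by induction.

(2) For the empty path take the identity. Consider a path $pw$, put $q=\hat\phi(p)$, and let $e'$ be the embedding given by induction for $\phi_p$ and $w$. If $\hat b(q)<1$, then $(b\phi)(pw)=\hat b(q)$. If $\hat b(q)=1$, then
\[
(b\phi)(pw)=s((b_q\phi_p)(w))=se'(b_q(\phi_p(w))).
\]
Thus, if $q\in Y^\circ$, we take the embedding $e$ that fixes the elements of level $0$ and satisfies $es=se'$. Otherwise we are in the pointed case, $q=\uno$ and $b_q=b$, and we take $e=se'$.
\end{proof}

A tower $Z$ of the same kind as $Y$ is a \emph{subtower} of $Y$, written $Z\sse Y$, if $\hat Z\sse\hat Y$ and $Z_q\sse Y_q$ for all $q\in Z^\circ$. There is an evident inclusion morphism. Subtowers of $Y$ are determined by their sets of paths, and are ordered as these sets are. They are closed under binary unions: take the union of the bases and, over each point, the union of the fibres defined there.

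\begin{lemma}\label{lem:oneset}
\begin{enumerate}
\item For $b\in\B(Y)$, the set $\{w\in|Y|:b(w)=1\}$ is the set of paths of a subtower $O_b$. Every subtower of $Y$ has this form.
\item A morphism $\phi\colon X\to Y$ factors through a subtower $Z$ if and only if $\phi(|X|)\sse|Z|$, and the factorization is unique. In particular, $\phi$ factors through $O_b$ if and only if $b\phi=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction, $O_b$ is the tower with base $\hat b^{-1}(1)$ and fibres $O_{b_q}$. Given $Z\sse Y$, choose $\hat b$ with $\hat b^{-1}(1)=\hat Z$ by Lemma \ref{lem:mcn}. For $q\in Z^\circ$ choose $b_q\in\B(Y_q)$ with $O_{b_q}=Z_q$ by induction. Then $O_b=Z$.

(2) Each of the two conditions holds exactly when $\hat\phi(\hat X)\sse\hat Z$ and, for all $p\in X^\circ$, the same condition holds for $\phi_p$ and $Z_{\hat\phi(p)}$. The equivalence and the uniqueness follow by induction. The last claim follows from Lemma \ref{lem:algebra}(2).
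\end{proof}

For $i\in I$, the \emph{coordinate} $x_i\in\B(K_I)$ is defined recursively: its base is the $i$th projection, and its component at $p\in K_I^\circ$ with $p_i=1$ is the coordinate $x_i$ of $C_{I(p)}$. A term $t$ in the variables $x_i$ then defines an element of $\B(K_I)$, which we also call $t$. Its base is $\hat t$, so the notation is consistent.

\begin{lemma}\label{lem:cube}
\begin{enumerate}
\item The assignment $\phi\mapsto(x_i\phi)_{i\in I}$ is a bijection from the morphisms $X\to K_I$ onto $\B(X)^I$.
\item For terms $t$ and $u$, we have $\V\models(t\approx1)\Rightarrow(u\approx1)$ if and only if $O_t\sse O_u$ in $K_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(a_i)\in\B(X)^I$. The equations $x_i\phi=a_i$ say that $\hat\phi=(\hat a_i)_{i\in I}$, and that for each $p\in X^\circ$ the component $\phi_p\colon X_p\to C_{I(\hat\phi(p))}$ satisfies $x_i\phi_p=(a_i)_p$ for all $i\in I(\hat\phi(p))$. By induction there is exactly one such $\phi_p$, and the resulting family is constructible.

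(2) One direction holds because $\HH\in\V$. For the other, it suffices to show that every $h\in H^I$ has the form $(e(x_i(w)))_{i\in I}$, for a path $w$ of $K_I$ and a $\V$-embedding $e$. List the finite levels of the coordinates of $h$ as $k_0<\dots<k_{n-1}$, including $0$ in the list in the unpointed case. Let $I_j=\{i:\lambda(h_i)\ge k_j\}$, and let $p^j\in[0,1]^{I_j}$ have $i$th coordinate $a$ if $h_i=(k_j,a)$, and $1$ otherwise. Then $w=p^0\cdots p^{n-1}$ is a path of $K_I$, and we can take the embedding induced by any strictly increasing map with $j\mapsto k_j$.
\end{proof}

The next proposition is the main algebraic step. For $X=K_I$ it is a reformulation of the description of free algebras by Aguzzoli and Bova \cite{AB}. We need it for all subtowers, and we give a direct proof. As in \cite{AM,AB}, levels are compared by means of $(v\to u)\to u$. Precisely, let
\[
u\tr v=((v\to u)\to u)\to(u\lor v).
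\]
In $\HH$, the element $(v\to u)\to u$ equals $1$ if $\lambda(u)<\lambda(v)$, and $u\lor v$ otherwise. Hence
\begin{equation}\label{eq:tr}
u\tr v=\begin{cases}v&\text{if }\lambda(u)<\lambda(v),\\1&\text{otherwise.}\end{cases}
\end{equation}
We let $m$ be the term $\bigwedge_{i\in I}x_i$ in the pointed case, and $0$ in the unpointed case. It has level $0$ at every nonempty path of $K_I$.

\begin{proposition}\label{prop:gen}
If $X\sse K_I$, then $\B(X)$ is generated by the restrictions of the coordinates.
\end{proposition}
\begin{proof}
We treat the pointed case by induction on the size of $I$, the case $I=\emptyset$ being clear, and then the unpointed case by the same argument. Let $A$ be the subalgebra generated by the coordinates. Call $c\in\B(X)$ \emph{vertical} if $\hat c=1$, that is, if all its values have positive level. For $c\in\B(X)$ and $S\sse X^\circ$, let $c[S]$ be the function that agrees with $c$ on the paths beginning in $S$ and is $1$ elsewhere. By \eqref{eq:tr}, for every $a\in\B(X)$ the element
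\begin{equation}\label{eq:vert}
m\tr a=a[\{p:\hat a(p)=1\}]
\end{equation}
is vertical.

We claim that $c[S]\in A$ whenever $c\in A$ is vertical and $S$ is constructible. The sets $S$ for which this holds for all vertical $c\in A$ form a Boolean algebra, because
\[
c[S\cap S']=(c[S])[S'],\qquad c[X^\circ\setminus S]=c[S]\to c.
\]
Moreover, for every term $t$,
\[
c[\{p:\hat t(p)<1\}]=((m\tr t)\tr c)\to(t\tr c).
\]
Indeed, at a path $pw$ with $\hat t(p)=1$ we have $m\tr t=t$, so the right-hand side is $1$. If $\hat t(p)<1$, then $m\tr t=1$ and $t\tr c=c$ at $pw$, so the right-hand side is $1\to c=c$. By Lemma \ref{lem:mcn} the sets $\{p\in X^\circ:\hat t(p)<1\}$ generate the Boolean algebra of constructible subsets of $X^\circ$; in the pointed case we use that adding $\uno$ to a polyhedron does not change its trace on $X^\circ$. This proves the claim.

Next, let $a\in\B(X)$ be vertical. Partition $X^\circ$ into finitely many constructible sets $S$ on each of which $I(p)$, $X_p$ and $a_p$ are constant. For $p\in S$ we have $X_p\sse C_{I(p)}$, and $I(p)\ne I$ in the pointed case. By the inductive hypothesis, $a_p$ is given by a hoop term $t_S$ in the variables $x_i$, $i\in I(p)$. For these variables $x_i(pw)=s(x_i(w))$, so $t_S(pw)=s(t_S(w))=a(pw)$ for all $p\in S$ and $w\in|X_p|$. Therefore $a=\prod_S(m\tr t_S)[S]$, which lies in $A$ by the claim.

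Finally, let $a\in\B(X)$ be arbitrary, and use Lemma \ref{lem:mcn} to find a term $t$ with $\hat t=\hat a$ on $\hat X$. Then $a$ and $t$ agree at the paths $pw$ with $\hat a(p)<1$, so \eqref{eq:vert} gives
\[
a=(m\tr a)\cdot((m\tr t)\to t).
\]
The first factor is vertical, and hence $a\in A$.
\end{proof}

\section{Duality with towers of rational polyhedra}
To obtain the duality it remains to place an arbitrary tower inside a cubical one. We say that a tower is a \emph{copy} of $X$ if it arises from $X$ by renaming coordinates and adjoining coordinates constantly equal to $1$, in the base and recursively in the fibres. A copy of $X$ is isomorphic to $X$.

\begin{lemma}\label{lem:embed}
Every tower has a copy that is a subtower of some $K_I$.
\end{lemma}
\begin{proof}
If $J\sse J'$, then $C_{J'}$ contains a copy of $C_J$, obtained by setting the coordinates in $J'\setminus J$ equal to $1$ on every floor. Now let $\hat X\sse[0,1]^N$. There are finitely many fibres, so by induction there is a finite set $J$, disjoint from $N$, such that $C_J$ contains a copy of each $X_p$ with $p\in X^\circ$. Put $I=N\cup J$. The fibre of $K_I$ over $(p,\uno)$ is $C_{N(p)\cup J}$, which contains a copy of $X_p$. These copies, over the base $\hat X\times\{\uno\}$, form the required subtower.
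\end{proof}

\begin{theorem}[Duality for finitely presented basic hoops and BL-algebras]\label{thm:duality}
The functor $\B$ is a dual equivalence between $\mathsf T^+$ and the category of finitely presented basic hoops, and between $\mathsf T$ and the category of finitely presented BL-algebras. Moreover, $\free_\V(I)/t\cong\B(O_t)$ for every term $t$, and in particular $\free_\V(I)\cong\B(K_I)$.
\end{theorem}
\begin{proof}
The homomorphism $\free_\V(I)\to\B(O_t)$ sending the free generators to the coordinates is onto by Proposition \ref{prop:gen}. It sends $u$ to $1$ exactly when $O_t\sse O_u$. By Lemma \ref{lem:cube}(2), this happens exactly when $u=1$ in $\free_\V(I)/t$. This proves the last assertion, and shows that every finitely presented algebra is isomorphic to some $\B(X)$.

By Lemmas \ref{lem:embed} and \ref{lem:oneset}(1) and Proposition \ref{prop:gen}, every tower is isomorphic to some $O_t$. Hence $\B$ takes finitely presented values, and it suffices to check that it is full and faithful on morphisms $X\to O_t$. By Lemma \ref{lem:oneset}(2), these correspond bijectively to the morphisms $\phi\colon X\to K_I$ with $t\phi=1$. By Lemmas \ref{lem:cube}(1) and \ref{lem:algebra}, the latter correspond to the tuples $a=(x_i\phi)_{i\in I}\in\B(X)^I$ with $t(a)=1$. Such tuples correspond to the homomorphisms from $\B(O_t)\cong\free_\V(I)/t$ to $\B(X)$. The composite bijection sends $\phi$ to the homomorphism $x_i\mapsto x_i\phi$, which is $\B(\phi)$.
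\end{proof}

The two earlier dualities sit inside this one as follows.

\begin{corollary}\label{cor:flat}
$\B(X)$ is a Wajsberg hoop, or an MV-algebra in the unpointed case, if and only if $X$ is flat. On flat towers, Theorem \ref{thm:duality} is the duality of \cite[Theorem 4.4]{Ug} in the pointed case, and that of \cite[Theorem 3.4]{MS} in the unpointed case.
\end{corollary}
\begin{proof}
A morphism out of a flat tower is just a $\Z$-map between the bases, pointed in the pointed case. So for flat $X$, the algebra $\B(X)$ consists of the (pointed) $\Z$-maps $\hat X\to[0,1]$, and $\B$ is the functor of the cited theorems. If $X\sse K_I$ is not flat, it has a path of length $2$. At this path $m$ has level $0$ and some $x_i$ has level $1$, so $(x_i\to m)\to m\neq(m\to x_i)\to x_i$.
\end{proof}

\begin{example}\label{ex:flat}
Let $\flat_I=\bigwedge_{i\in I}(m\tr x_i)$. By \eqref{eq:tr}, this term has value $1$ exactly on the paths of length at most $1$. Hence $O_{t\land\flat_I}$ is the flat tower with base $\hat t^{-1}(1)$.
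\end{example}

\begin{example}
The unpointed tower $K_1$ is a segment with a second segment over the endpoint $1$. So an element of the free BL-algebra on one generator is a $\Z$-map $f\colon[0,1]\to[0,1]$, together with a second, pointed one if $f(1)=1$. This is the description of \cite{Mo00}. In general, nontrivial fibres need not lie over a closed set. For any constructible $S\sse[0,1)$, the pointed tower with base $[0,1]$, fibre $C_1$ over $S$, and trivial fibres over $[0,1)\setminus S$ is dual to a finitely presented basic hoop.
\end{example}

We close the section by showing that towers, like polyhedra, are closed under images. Call a morphism \emph{onto} if it is surjective on paths.

\begin{proposition}\label{prop:image}
For every $\phi\colon X\to Y$, the set $\phi(|X|)$ is the set of paths of a subtower of $Y$. The homomorphism $\B(\phi)$ is injective if and only if $\phi$ is onto.
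\end{proposition}
\begin{proof}
Partition $X^\circ$ into finitely many constructible sets $S_k$ on which $\phi_p$ is constant. By induction, the image of $\phi_p$ for $p\in S_k$ is a subtower $Z^k$ of $Y_{\hat\phi(p)}$. Let $Z$ have base $\hat\phi(\hat X)$ and fibres
\[
Z_q=\bigcup\{Z^k:q\in\hat\phi(S_k)\}\qquad(q\in\hat\phi(\hat X)\cap Y^\circ).
\]
The sets $\hat\phi(S_k)$ are constructible, so $Z$ is a subtower of $Y$. In the unpointed case it is the image of $\phi$. In the pointed case the image is the union of $Z$ with those $Z^k$ for which $\uno\in\hat\phi(S_k)$, and these are subtowers of $Y_\uno=Y$. The second claim now follows from Lemma \ref{lem:oneset}.
\end{proof}

\begin{corollary}\label{cor:coherent}
$\BH$ and $\BL$ are coherent: finitely generated subalgebras of their finitely presented members are finitely presented.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:cube}(1), a finitely generated subalgebra of $\B(X)$ is the image of $\B(\phi)$ for some $\phi\colon X\to K_I$. Let $Z$ be the image of $\phi$. Then $\B(\phi)$ has the same kernel as the surjective restriction map $\B(K_I)\to\B(Z)$, so the subalgebra is isomorphic to $\B(Z)$.
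\end{proof}

\section{Projective and exact algebras}
In a variety, a finitely generated algebra is \emph{projective} when it is a retract of a finitely generated free algebra, and \emph{exact} when it embeds in one. In $\BH$ and $\BL$ such algebras are finitely presented by Corollary \ref{cor:coherent}. We call a tower $X$ projective if $\B(X)$ is.

We first recall the polyhedral notions involved. For a rational point $v$, let $\den(v)$ be the least common denominator of its coordinates. A simplex is \emph{regular} if the vectors $\den(v)(v,1)$, for $v$ a vertex, are part of a basis of the integer lattice. Every polyhedron has a triangulation by regular simplexes \cite{Mu}. The polyhedron is \emph{strongly regular} if in one such triangulation, equivalently in all, the denominators of the vertices of each maximal simplex have greatest common divisor $1$ \cite{CM}. A polytope is \emph{anchored} if its affine hull contains an integer point \cite{Je10}. By \cite[Theorem 4.17]{Ca15}, a polyhedron is strongly regular if and only if it is a finite union of anchored polytopes. Integer points are extreme points of the cube, so those lying in a polyhedron are vertices of all its triangulations.

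A polyhedron $P\sse[0,1]^I$ is a \emph{$\Z$-retract} if some $\Z$-map $[0,1]^I\to P$ fixes $P$ pointwise. The following theorem of Cabrer completes the results of \cite{CM}.

\begin{theorem}[{\cite[Theorem 4.7]{Ca14}}]\label{thm:cabrer}
A polyhedron is a $\Z$-retract if and only if it is contractible, strongly regular, and contains an integer point.
\end{theorem}

For towers, no condition linking different floors is needed.

\begin{theorem}\label{thm:projective}
$\B(X)$ is projective in $\V$ if and only if every floor of $X$ is contractible, strongly regular, and contains an integer point.
\end{theorem}
\begin{proof}
Both conditions are invariant under passing to a copy, so let $X\sse K_I$. Then $\B(X)$ is projective if and only if the surjection $\B(K_I)\to\B(X)$ splits. By Theorem \ref{thm:duality}, this means that there is a retraction $\rho\colon K_I\to X$, that is, a left inverse of the inclusion.

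Given such a $\rho$, the map $\hat\rho$ shows that $\hat X$ is a $\Z$-retract, and $\rho_p\colon C_{I(p)}\to X_p$ is a retraction for each $p\in X^\circ$. Conversely, suppose we have a $\Z$-map $\hat\rho$ retracting the cube onto $\hat X$, and retractions $\rho_p$ for $p\in X^\circ$. In the pointed case $\hat\rho$ is pointed, as it fixes $\uno\in\hat X$. For the remaining $p\in K_I^\circ$, let $\rho_p$ be the composite $C_{I(p)}\to T\to X_{\hat\rho(p)}$. This defines a retraction $\rho$. So $X$ is projective if and only if $\hat X$ is a $\Z$-retract and $X_p$ is projective for all $p\in X^\circ$. We conclude by induction and Theorem \ref{thm:cabrer}.
\end{proof}

To describe exact algebras, and later unifiers, we need a supply of $\Z$-maps defined on $\Z$-retracts. We obtain them by weighting the vertices of a complex, a device taken from \cite{CM,Ca14}.

\begin{lemma}\label{lem:weight}
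Let $\Delta$ be a regular triangulation of a strongly regular polyhedron $R$. Let $L$ be a contractible finite simplicial complex, $\eta\colon L\to\Delta$ a simplicial map, and $v_0$ a vertex such that $\eta(v_0)$ is an integer point. Then there are a pointed $\Z$-retract $D$, a continuous injection $j\colon L\to D$, and a $\Z$-map $\zeta\colon D\to R$, such that $\zeta j=\eta$ and $j(v_0)=\uno$. Moreover, $j(v)$ is an integer point for every vertex $v$ such that $\eta(v)$ is.
\end{lemma}
\begin{proof}
For each maximal simplex $\sigma$ of $L$ choose a maximal simplex $\tau\supseteq\eta(\sigma)$ of $\Delta$. Enlarge $\sigma$ by new vertices of its own, one for each vertex of $\tau$, and extend $\eta$ accordingly. The resulting complex $L'$ deformation retracts onto $L$, and each of its maximal simplexes is mapped onto a maximal simplex of $\Delta$.

Put $d_v=\den(\eta(v))$. Let $D$ be the realization of $L'$ that places the vertex $v$ at $e_v/d_v$, where the $e_v$ are standard basis vectors, and let $j$ be the inclusion of $L$. The affine hull of a maximal simplex of $D$ is defined, within its coordinate subspace, by $\sum d_vz_v=1$. The $d_v$ that occur here have greatest common divisor $1$, so the simplex is anchored. Since $D$ is contractible and contains $e_{v_0}$, it is a $\Z$-retract by Theorem \ref{thm:cabrer}. The map $\zeta(z)=\sum_vz_vd_v\eta(v)$ is linear with integer coefficients, and it realizes $\eta$ on $L'$. Finally, we move $e_{v_0}$ to $\uno$ by the reflections $z_v\mapsto1-z_v$ for $v\ne v_0$.
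\end{proof}

For a polyhedron $P$, let $P^a$ be the union of all anchored polytopes contained in $P$. If $P$ is written as a finite union of polytopes $P_k$, then
\begin{equation}\label{eq:anch}
P^a=\bigcup\{P_k:P_k\text{ is anchored}\}.
\end{equation}
Indeed, a polytope $S\sse P$ is covered by those $P_k$ for which $S\cap P_k$ has the dimension of $S$, and the affine hull of each such $P_k$ contains that of $S$. So $P^a$ is the largest strongly regular subpolyhedron of $P$. Its connected components are used in \cite{Je10,CMe,Ug}, and we extend that construction to towers.

\begin{definition}
The \emph{core} of a pointed tower $X$ is the subtower whose base is the connected component of $\uno$ in $(\hat X)^a$, and whose fibre over $p\neq\uno$ is the core of $X_p$. An unpointed tower $X$ has one \emph{core} for each connected component of $(\hat X)^a$ that contains an integer point. The base of this core is the component, and its fibre over $p$ is the core of $X_p$.
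\end{definition}

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item Every morphism from a projective tower to $X$ factors through exactly one core of $X$.
\item Every core of $X$ is the image of a morphism $K_J\to X$, for some $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\phi\colon Z\to X$ with $Z$ projective. Since $\hat Z$ is a $\Z$-retract, $\hat\phi(\hat Z)$ is the image of a cube under a $\Z$-map. So it is connected and contains an integer point, namely $\uno$ in the pointed case. It is also a finite union of images of full-dimensional polytopes under integer affine maps, and these are anchored. Hence it lies in the base of exactly one core $Y$. Each $Z_p$ is projective by Theorem \ref{thm:projective}, so by induction $\phi_p$ factors through the core of $X_{\hat\phi(p)}$. This core is $Y_{\hat\phi(p)}$, also when $\hat\phi(p)=\uno$ in the pointed case.

(2) Let $Y$ be a core, $\Delta$ a regular triangulation of $\hat Y$, and $r\in\hat Y$ an integer point, with $r=\uno$ in the pointed case. Take a spanning tree of the $1$-skeleton of $\Delta$, and attach to it a separate duplicate of each maximal simplex of $\Delta$ at one of the vertices of that simplex. This gives a contractible complex mapping simplicially onto $\Delta$. Lemma \ref{lem:weight} yields a pointed $\Z$-retract $D$ and a surjective $\Z$-map $\zeta\colon D\to\hat Y$ with $\zeta(\uno)=r$.

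We define a tower $Z$ with base $D$ and a morphism $\phi\colon Z\to Y$ with base $\zeta$. If $\zeta(p)\in Y^\circ$, we choose by induction a pointed cubical tower $Z_p$ and an onto morphism $\phi_p\colon Z_p\to Y_{\zeta(p)}$. Over the other points of $Z^\circ$ we put $T$. Then $\phi$ is onto, and $Z$ is projective by Theorem \ref{thm:projective}. It remains to compose $\phi$ with a retraction $K_J\to Z$.
\end{proof}

\begin{theorem}\label{thm:exact}
$\B(X)$ is exact in $\V$ if and only if every floor of $X$ is connected, strongly regular, and contains an integer point.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:duality} and Proposition \ref{prop:image}, $\B(X)$ is exact if and only if some morphism $K_J\to X$ is onto. By Lemma \ref{lem:core}, this holds if and only if $X$ is one of its own cores. By induction, this is the stated condition on the floors.
\end{proof}

\section{Applications to logic}
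We now turn to Basic Logic, \luk\ logic and their positive fragments, stating the results for the corresponding varieties.

A first consequence concerns interpolation. A variety has \emph{right uniform deductive interpolation} if for every finite set of equations $\Gamma(\bar x,\bar y)$ there is a finite set $\Pi(\bar y)$ with the same consequences among the equations not containing $\bar x$. This is equivalent to coherence together with deductive interpolation \cite[Proposition 2.4]{KM}. The latter holds in $\BL$ and in $\BH$ \cite{Mo06,FS}, so Corollary \ref{cor:coherent} gives the following.

\begin{proposition}
$\BH$ and $\BL$ have right uniform deductive interpolation.
\end{proposition}

\subsection{Unification}
By Ghilardi's theorem \cite{Gh}, a unification problem can be identified with a finitely presented algebra, and its unifiers with the homomorphisms into finitely generated projective algebras. Dually, a problem is a tower $X$, and a \emph{unifier} is a morphism $\phi\colon Z\to X$ with $Z$ projective. A unifier $\psi$ is \emph{more general} than $\phi$ if $\phi$ factors through $\psi$. A set of unifiers is \emph{complete} if every unifier factors through one of its members. A unifiable problem is \emph{unitary}, \emph{finitary} or \emph{infinitary} if it has a minimal complete set with respectively one, finitely many but more than one, or infinitely many elements. It is \emph{nullary} if it has no minimal complete set. For $\WH$ and $\MV$ the same description applies with $X$ and $Z$ flat, since in those varieties the finitely generated projective algebras are dual to $\Z$-retracts \cite{MS,Ug}.

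The key step is topological. If finitely many $\Z$-maps from cubes account for all unifiers of a polyhedron, then its loop space has finite-dimensional homology. A classical argument of Serre \cite{Se} shows that this forces contractibility.

\begin{proposition}\label{prop:loop}
Let $R$ be a connected, strongly regular polyhedron, and $r\in R$ an integer point. Suppose there are finitely many $\Z$-maps $\mu_k\colon[0,1]^{I_k}\to R$ with the following property: every $\Z$-map $\zeta\colon D\to R$, with $D$ a pointed $\Z$-retract and $\zeta(\uno)=r$, factors through some $\mu_k$ by a continuous map. Then $R$ is contractible.
\end{proposition}
\begin{proof}
Let $\Omega$ be the space of loops in $R$ based at $r$. Each $F_k=\mu_k^{-1}(r)$ is a polyhedron, and we have a continuous map
\[
\theta_k\colon F_k\times F_k\to\Omega,\qquad\theta_k(a,b)(t)=\mu_k((1-t)a+tb).
\]
We claim that every continuous map $g\colon M\to\Omega$, with $M$ a finite simplicial complex, factors up to homotopy through some $\theta_k$.

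Let $L$ be the cone over $M$. We write its points as $[y,t]$, with the apex $v_0$ at $t=0$ and $M$ at $t=1$. The map $G\colon L\to R$ given by $G[y,t]=g(y)(t)$ sends $M\cup\{v_0\}$ to $r$. Fix a regular triangulation $\Delta$ of $R$. After subdividing $L$, take a simplicial approximation $\eta\colon L\to\Delta$ of $G$, so that $\eta(z)$ always lies in the smallest simplex containing $G(z)$. Since $r$ is a vertex of $\Delta$, the linear homotopy from $G$ to $\eta$ is constantly $r$ on $M\cup\{v_0\}$. Replacing $g$ by a homotopic map, we may therefore assume that $G=\eta$.

By Lemma \ref{lem:weight} and the hypothesis, $G=\mu_kh$ for some $k$ and some continuous $h\colon L\to[0,1]^{I_k}$. Then $h$ maps $M\cup\{v_0\}$ into $F_k$. As the cube is convex, the curve $t\mapsto h[y,t]$ can be deformed linearly into the segment with the same endpoints, continuously in $y$. Composing with $\mu_k$, we see that $g$ is homotopic to $y\mapsto\theta_k(h(v_0),h[y,1])$. This proves the claim.

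Take singular homology with coefficients in any field. Every homology class of $\Omega$ comes from a map defined on a finite complex, so by the claim the map
\[
\bigoplus_kH_*(F_k\times F_k)\to H_*(\Omega)
\]
is surjective. Hence $H_*(\Omega)$ has finite total dimension. In degree $0$ this says that $\pi_1(R)$ is finite. The universal cover $\widetilde R$ is then a finite complex, and its loop space $\widetilde\Omega$ is a component of $\Omega$.

Let $a$ and $b$ be the largest degrees in which $\widetilde R$ and $\widetilde\Omega$, respectively, have nonzero homology. The Serre spectral sequence of the path fibration over $\widetilde R$ has $E^2_{i,j}=H_i(\widetilde R)\otimes H_j(\widetilde\Omega)$. The term $E^2_{a,b}$ is nonzero, and no nonzero differential can enter or leave this position. Since the path space is contractible, $a=b=0$. So the simply connected finite complex $\widetilde R$ is acyclic over every field, hence over $\Z$, and it is contractible by the theorems of Hurewicz and Whitehead. Finally, $1=\chi(\widetilde R)=|\pi_1(R)|\cdot\chi(R)$ shows that $\pi_1(R)$ is trivial, so $R=\widetilde R$.
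\end{proof}

\begin{lemma}\label{lem:finite}
Let $Y$ be a core of some tower. If $Y$ has a finite complete set of unifiers, then all floors of $Y$ are contractible.
\end{lemma}
\begin{proof}
Composing with retractions, we may assume that the complete set consists of morphisms $\mu^k\colon K_{I_k}\to Y$. Let $r\in\hat Y$ be an integer point, with $r=\uno$ in the pointed case. Every $\zeta\colon D\to\hat Y$ as in Proposition \ref{prop:loop} is the base of a unifier defined on the flat tower over $D$, so it factors through some $\hat\mu^k$. Hence $\hat Y$ is contractible.

Now fix $q\in Y^\circ$, and let $\psi\colon Z'\to Y_q$ be any unifier of $Y_q$. Let $Z$ be the tower with base $\hat Y$ whose fibre over $p\in Y^\circ$ is $Z'$ if $Y_p=Y_q$, and $T$ otherwise. It is projective by Theorem \ref{thm:projective}. Let $\phi\colon Z\to Y$ have the identity as its base, and component $\psi$ wherever $Y_p=Y_q$. Then $\phi=\mu^k\xi$ for some $k$ and $\xi$, and therefore
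\[
\psi=\phi_q=\mu^k_{\hat\xi(q)}\,\xi_q.
\]
So the components $\mu^k_p\colon C_{I_k(p)}\to Y_q$ with $\hat\mu^k(p)=q$ form a complete set of unifiers of $Y_q$. This set is finite by constructibility. By induction, all floors of $Y_q$ are contractible.
\end{proof}

To pass from the absence of a most general unifier to nullarity, we show that the unifiers of a core are directed.

\begin{lemma}\label{lem:directed}
Any two unifiers $\phi\colon Z\to Y$ and $\phi'\colon Z'\to Y$ of a core $Y$ factor through a common unifier of $Y$. Its domain can be taken flat if $Z$ and $Z'$ are flat.
\end{lemma}
\begin{proof}
The \emph{wedge} of two polyhedra $P$ and $Q$ at integer points $a\in P$ and $b\in Q$ is $(P\times\{b\})\cup(\{a\}\times Q)$. By Theorem \ref{thm:cabrer}, a wedge of $\Z$-retracts is a $\Z$-retract. Two $\Z$-maps on $P$ and $Q$ that take the same value at $a$ and $b$ define a $\Z$-map on the wedge.

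In the pointed case, take the wedge of $\hat Z$ and $\hat Z'$ at $\uno$, and keep the fibres of $Z,Z'$ and the components of $\phi,\phi'$. The resulting tower is projective by Theorem \ref{thm:projective}, and the resulting morphism restricts to $\phi$ and $\phi'$.

In the unpointed case, choose integer points $z\in\hat Z$ and $z'\in\hat Z'$. Their images are vertices of a regular triangulation $\Delta$ of the connected polyhedron $\hat Y$. So there is a simplicial map from a subdivided interval to $\Delta$ sending the endpoints to $\hat\phi(z)$ and $\hat\phi'(z')$. Lemma \ref{lem:weight} gives a $\Z$-retract $D$ and a $\Z$-map $D\to\hat Y$ taking these values at two distinct integer points. At these two points we wedge $\hat Z$ and $\hat Z'$ onto $D$, using $z$ and $z'$. We keep the old fibres and components, put $T$ over the remaining points of $D$, and conclude as before.
\end{proof}

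\begin{theorem}\label{thm:unif}
Consider a unification problem in $\BH$, $\BL$, $\WH$ or $\MV$. Let $X$ be its dual tower and $n$ the number of cores of $X$, so that $n=1$ for $\BH$ and $\WH$. The problem is unifiable if and only if $n\ge1$, and in that case the following hold.
\begin{enumerate}
\item If all floors of all cores are contractible, the inclusions of the cores form a minimal complete set of unifiers. So the problem is unitary if $n=1$, and finitary if $n>1$.
\item Otherwise the problem is nullary.
\end{enumerate}
In particular, no problem is infinitary.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:core}, the unifiers fall into $n$ nonempty classes, according to the core through which they factor, and unifiers in different classes are incomparable. In case (1) the cores are projective by Theorem \ref{thm:projective}, so each inclusion is a most general member of its class.

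Suppose instead that a core $Y$ has a noncontractible floor. Its class has no greatest element by Lemma \ref{lem:finite}, and it is directed by Lemma \ref{lem:directed}, so it has no maximal element. A complete set must meet this class, while a minimal complete set consists of maximal unifiers. Hence the problem is nullary.

For $\WH$ and $\MV$ the argument stays among flat towers. Indeed, cores of flat towers are flat, Lemma \ref{lem:directed} preserves flatness, and Proposition \ref{prop:loop} applies directly in place of Lemma \ref{lem:finite}.
\end{proof}

\begin{example}
For $k\ge2$, the identity $\bigvee_{i=1}^k(x_i\lor\neg x_i)\approx1$ defines in $\MV$ the boundary of $[0,1]^k$. This sphere is its own core, so the problem is nullary. For $k=2$ this is the theorem of \cite{MS}, whose proof uses the universal cover. For $k\ge3$ the sphere is simply connected, so covering spaces give no information. The flat towers over the same spheres are nullary problems in $\WH$, $\BH$ and $\BL$. In particular, $\BH$ and $\BL$ have nullary unification type.
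\end{example}

\begin{corollary}\label{cor:undec}
In each of $\BH$, $\BL$, $\WH$ and $\MV$, it is undecidable whether a given identity has a most general unifier.
\end{corollary}
\begin{proof}
By a theorem of Novikov, it is undecidable whether a connected finite simplicial complex is contractible; see \cite[Appendix]{Ta}. Given such a complex, place its vertices at standard basis vectors and reflect coordinates so that one vertex becomes $\uno$. The resulting pointed polyhedron $P$ is a connected union of anchored simplexes. Equality of polyhedra is decidable, so by Lemma \ref{lem:mcn} a search finds a hoop term $t$ with $\hat t^{-1}(1)=P$. The flat tower over $P$ is its own core. It is dual to the problem $t\approx1$ in $\WH$ and $\MV$, and to $t\land\flat_I\approx1$ in $\BH$ and $\BL$. By Theorem \ref{thm:unif}, this problem is unitary if and only if $P$ is contractible.
\end{proof}

\subsection{Admissibility}
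A \emph{rule} $\Sigma\Rightarrow\Gamma$ is a pair of finite sets of identities. It is \emph{admissible} in a variety if each substitution that unifies $\Sigma$ also unifies some member of $\Gamma$. We may assume that $\Sigma=\{t\approx1\}$ and $\Gamma=\{u_1\approx1,\dots,u_l\approx1\}$, and we then write the rule as $t\Rightarrow u_1,\dots,u_l$. The related \emph{exact type} of \cite{CMe} is defined like the unification type, with unifiers replaced by \emph{coexact unifiers}, that is, surjective homomorphisms onto exact algebras.

\begin{theorem}\label{thm:adm}
A rule $t\Rightarrow u_1,\dots,u_l$ is admissible in $\BH$, or in $\BL$, if and only if each core of $O_t$ is contained in some $O_{u_j}$. The exact type of $\BH$ is unitary, and that of $\BL$ is finitary.
\end{theorem}
\begin{proof}
Substitutions correspond to morphisms $K_J\to K_I$. By Lemma \ref{lem:oneset}(2), such a morphism unifies $u\approx1$ exactly when its image lies in $O_u$. By Lemma \ref{lem:core}, the image of each unifier of $t\approx 1$ lies in a core of $O_t$, and each core is such an image. This proves the criterion.

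For each core $Y$ of a tower $X$, the restriction $\B(X)\to\B(Y)$ is a coexact unifier, by Proposition \ref{prop:gen} and Theorem \ref{thm:exact}. These are pairwise incomparable, since distinct cores have disjoint nonempty bases. Any coexact unifier is dual to a morphism $Z\to X$ where $Z$ is the image of a cubical tower, and this factors through a core by Lemmas \ref{lem:core}(1) and \ref{lem:oneset}(2). So the cores give a minimal complete set. A pointed tower has one core. An unpointed tower has finitely many, and $O_{x\lor\neg x}$ has two.
\end{proof}

Applied to bases only, the same argument shows that the rule is admissible in $\WH$, or in $\MV$, if and only if each core of the flat tower over $\hat t^{-1}(1)$ has its base in some $\hat u_j^{-1}(1)$. These are the criteria of \cite{Ug} and \cite{Je10}. In view of Example \ref{ex:flat}, adding the premise $\flat_I\approx1$ therefore reduces admissibility in $\WH$ to admissibility in $\BH$, and admissibility in $\MV$ to admissibility in $\BL$, in polynomial time.

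Je\v r\'abek \cite{Je13} proved that admissibility in $\MV$ is $\PS$-complete, even for rules with one conclusion. For the upper bound below, we run his search through anchored polytopes on one floor after another.

\begin{theorem}\label{thm:pspace}
Admissibility of rules is $\PS$-complete in each of $\BL$, $\BH$ and $\WH$. Hardness holds already for rules with one conclusion.
\end{theorem}
\begin{proof}
By the reductions above, it suffices to prove the upper bound for $\BL$ and $\BH$, and the lower bound for $\WH$.

For the upper bound, we represent terms by circuits of linear size over $\cdot,\to$ and the constants. On $[0,1]$ each binary operation has two affine branches. A \emph{piece} of $t$ is the set of $p\in\hat t^{-1}(1)$ at which each binary gate agrees with a prescribed branch. The pieces are polytopes, they cover $\hat t^{-1}(1)$, and each is defined by a linear system of polynomial bit size. By linear programming and Hermite normal form \cite{Sc}, one can decide in polynomial time whether a piece is anchored, and whether two pieces meet.

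Given $t$ and $u$, the \emph{pattern} of a point $p\in K_I^\circ$ is the set of variables and gates that have value $1$ at $p$. Whether a given piece contains a point of $K_I^\circ$ with a given pattern is decidable in polynomial space, by trying all branches for the gates of $u$. If $\hat t(p)=\hat u(p)=1$, then by \eqref{eq:comp} the components $t_p,u_p\in\B(C_{I(p)})$ are given by $0$-free circuits no larger than $t,u$. These circuits can be computed in polynomial time from the pattern alone.

Let $v$ be an integer point with $\hat t(v)=1$, where $v=\uno$ in the pointed case. Let $N(t,u,v)$ be the statement that the core of $O_t$ whose base contains $v$ is not contained in $O_u$. Recall that $(O_t)_p=O_{t_p}$. By \eqref{eq:anch}, $N(t,u,v)$ holds if and only if there is a sequence of anchored pieces of $t$, each meeting the next, such that the first contains $v$ and the last contains a point $p\in K_I^\circ$ for which either
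\begin{itemize}
\item $\hat u(p)<1$, or
\item $\hat u(p)=1$ and $N(t_p,u_p,\uno)$ holds in the pointed case.
\end{itemize}
A nondeterministic machine can guess the pieces one at a time, and then guess and verify the pattern of $p$. It then either accepts, or overwrites $t,u$ with $t_p,u_p$ and starts again. It uses polynomial space, so $N$ is in $\PS$ by Savitch's theorem. By Theorem \ref{thm:adm}, a rule is admissible if and only if for every such $v$ there is a $j$ for which $N(t,u_j,v)$ fails. This too can be checked in polynomial space.

For the lower bound, let $t\Rightarrow u$ be a rule of $\MV$, put $P=\hat t^{-1}(1)\sse[0,1]^I$, and let $y$ be a new variable. Define
\[
t'=y\lor\Big(t\land\Big(\neg y\lor\bigwedge_{i\in I}(x_i\lor\neg x_i)\Big)\Big),\qquad u'=y\lor u.
\]
The set where $\hat t'=1$ consists of the face $y=1$, the segments $\{v\}\times[0,1]$ for the integer points $v\in P$, and $P\times\{0\}$. By \eqref{eq:anch}, its pointed core consists of that face, those segments, and the sets $R\times\{0\}$, where $R$ ranges over the components of $P^a$ containing an integer point. Every integer point of $P$ lies in such an $R$. So $\hat u'=1$ on the pointed core if and only if $\hat u=1$ on every such $R$, that is, if and only if $t\Rightarrow u$ is admissible in $\MV$.

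It remains to express $t'\Rightarrow u'$ without $0$. Every term $g$ is equivalent in $\MV$ to $g^+$ or to $\neg g^+$ for a hoop term $g^+$, according as $\hat g(\uno)$ is $1$ or $0$ \cite[Lemma 3.3]{Ug}. The inductive proof of this fact obtains $g^+$ by applying one of finitely many fixed hoop terms to the terms found for the immediate subterms of $g$. Since $\hat t'(\uno)=\hat u'(\uno)=1$, it yields $0$-free circuits of linear size for $t'$ and $u'$. We introduce a new variable for each gate and add its defining identity to the premises, which does not affect admissibility. We have then constructed, in polynomial time, a rule with one conclusion that is admissible in $\WH$ if and only if $t\Rightarrow u$ is admissible in $\MV$.
\end{proof}

\section{Conclusions and future work}
Towers carry the polyhedral method from \luk\ logic to Basic Logic, with pointed polyhedra making up all the floors above the base. The two logical problems we considered depend on different features of the cores of a tower. Admissibility requires only finding the cores, which is a question of connectedness and can be settled in polynomial space. The unification type depends on whether their floors are contractible, and it cannot be computed.

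Several questions remain. Theorem \ref{thm:adm} may lead to an explicit basis for the admissible rules of Basic Logic. Our proof of Theorem \ref{thm:unif} uses unifiers in arbitrarily many variables, so it does not classify problems in the bounded setting of \cite{AS}. It would also be interesting to know whether a similar duality exists for all finitely presented hoops, where subdirectly irreducible algebras need not be totally ordered.

\begin{thebibliography}{99}
\bibitem{AS} M. Abbadini and L. Spada, \emph{The unification type of \L ukasiewicz logic with a bounded number of variables}, arXiv:2504.19011.
\bibitem{AFM} P. Aglian\`o, I. M. A. Ferreirim and F. Montagna, \emph{Basic hoops: an algebraic study of continuous t-norms}, Studia Logica 87 (2007), 73--98.
\bibitem{AM} P. Aglian\`o and F. Montagna, \emph{Varieties of BL-algebras I: general properties}, J. Pure Appl. Algebra 181 (2003), 105--129.
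\bibitem{AP} P. Aglian\`o and G. Panti, \emph{Geometrical methods in Wajsberg hoops}, J. Algebra 256 (2002), 352--374.
\bibitem{AB} S. Aguzzoli and S. Bova, \emph{The free $n$-generated BL-algebra}, Ann. Pure Appl. Logic 161 (2010), 1144--1170.
\bibitem{ABM} S. Aguzzoli, S. Bova and V. Marra, \emph{Applications of finite duality to locally finite varieties of BL-algebras}, in: Logical Foundations of Computer Science, Lecture Notes in Comput. Sci. 5407, Springer, 2009.
\bibitem{BF} W. J. Blok and I. M. A. Ferreirim, \emph{On the structure of hoops}, Algebra Universalis 43 (2000), 233--257.
\bibitem{BCL} M. Busaniche, J. L. Castiglioni and N. Lubomirsky, \emph{Functional representation of finitely generated free algebras in subvarieties of BL-algebras}, Ann. Pure Appl. Logic 171 (2020).
\bibitem{Ca14} L. M. Cabrer, \emph{Rational simplicial geometry and projective unital lattice-ordered abelian groups}, arXiv:1405.7118.
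\bibitem{Ca15} L. M. Cabrer, \emph{Simplicial geometry of unital lattice-ordered abelian groups}, Forum Math. 27 (2015), 1309--1344.
\bibitem{CMe} L. M. Cabrer and G. Metcalfe, \emph{Exact unification and admissibility}, Log. Methods Comput. Sci. 11 (2015), no.~3; arXiv:1508.04360.
\bibitem{CM} L. M. Cabrer and D. Mundici, \emph{Rational polyhedra and projective lattice-ordered abelian groups with order unit}, Commun. Contemp. Math. 14 (2012), no.~3.
\bibitem{FS} W. Fussner and S. Santschi, \emph{Interpolation in H\'ajek's basic logic}, arXiv:2403.13617.
\bibitem{Gh} S. Ghilardi, \emph{Unification through projectivity}, J. Logic Comput. 7 (1997), 733--752.
\bibitem{Ha} P. H\'ajek, \emph{Metamathematics of Fuzzy Logic}, Kluwer, 1998.
\bibitem{Je10} E. Je\v r\'abek, \emph{Admissible rules of \L ukasiewicz logic}, J. Logic Comput. 20 (2010), 425--447.
\bibitem{Je13} E. Je\v r\'abek, \emph{The complexity of admissible rules of \L ukasiewicz logic}, J. Logic Comput. 23 (2013), 693--705; arXiv:1108.6261.
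\bibitem{KM} T. Kowalski and G. Metcalfe, \emph{Uniform interpolation and coherence}, Ann. Pure Appl. Logic 170 (2019), 825--841.
\bibitem{MS} V. Marra and L. Spada, \emph{Duality, projectivity, and unification in \L ukasiewicz logic and MV-algebras}, Ann. Pure Appl. Logic 164 (2013), 192--210.
\bibitem{Mo00} F. Montagna, \emph{The free BL-algebra on one generator}, Neural Network World (2000), 837--844.
\bibitem{Mo06} F. Montagna, \emph{Interpolation and Beth's property in propositional many-valued logics: a semantic investigation}, Ann. Pure Appl. Logic 141 (2006), 148--179.
\bibitem{Mu} D. Mundici, \emph{Advanced \L ukasiewicz Calculus and MV-algebras}, Trends in Logic 35, Springer, 2011.
\bibitem{Sc} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.
\bibitem{Se} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es. Applications}, Ann. of Math. 54 (1951), 425--505.
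\bibitem{Ta} M. Tancer, \emph{Recognition of collapsible complexes is NP-complete}, Discrete Comput. Geom. 55 (2016), 21--38; arXiv:1211.6254.
\bibitem{Ug} S. Ugolini, \emph{The polyhedral geometry of Wajsberg hoops}, arXiv:2201.07009.
\end{thebibliography}
\end{document}
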